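# A short proof of almost Lipschitz regularity for the Anderson–Bernoulli model at small disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that the Furstenberg measure and the integrated density of states of the Anderson–Bernoulli model at small disorder $\lambda$ are Hölder regular with exponent $1-O(\lambda^2)$, away from the center and the edges of the band.

## §0. Summary

Consider the operator $(H\psi)_n=\psi_{n+1}+\psi_{n-1}+\lambda V_n\psi_n$ on $\ell^2(\mathbb Z)$, where the $V_n$ are independent and equal to $\pm1$ with probability $\frac12$. By symmetry we may take $\lambda>0$. Fix $0<\delta_0<1$ and assume
$$\delta_0\le |E|\le 2-\delta_0. \tag{0.1}$$
Let $\mathcal N$ be the integrated density of states (IDS), and let $\nu_E$ be the Furstenberg measure on $P_1(\mathbb R)$ of the transfer matrices
$$g_n=\begin{pmatrix}E-\lambda V_n&-1\\ 1&0\end{pmatrix}.$$
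We prove (Theorems 1 and 2) that for small $\lambda$, every arc $I$ and every real $E'$,
$$\nu_E(I)\le C|I|^{1-K\lambda^2},\qquad |\mathcal N(E')-\mathcal N(E)|\le C|E'-E|^{1-K\lambda^2}. \tag{0.2}$$
Here and in §§1–4, all constants and the smallness condition on $\lambda$ depend on $\delta_0$ only.

Hölder continuity of $\mathcal N$ with some positive exponent is classical, see [C-K-M], [S-V-W]. At large disorder the exponent must be small, by Halperin's argument [S-T]. Bourgain [B1] showed that the dimension of $\nu_E$ and the Hölder exponent of $\mathcal N$ both tend to $1$ as $\lambda\to0$. His proof uses Sperner's lemma, large deviations and a bootstrap on the dimension, followed by Green's function estimates. Hart and Virág [H-V] then obtained the exponent $1-O(\lambda)$ for the IDS, with a constant of order $\lambda^{-3}$, for general bounded potentials. They bound the number of eigenvalues by the number of large backtracks of a walk in the hyperbolic plane, and estimate the probability of a backtrack.

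The inequalities (0.2) contain both theorems of [B1] and improve on the exponent and the constant of [H-V] in the Bernoulli case. We deduce both from one fact: the expected length of the image of an arc $I$ under $g_n\cdots g_1$ is at most $C|I|^{1-K\lambda^2}$, uniformly in $n$ (Lemma 3). This fact in turn comes from a Taylor expansion for a single matrix (Lemma 1). Nothing is needed from the theory of random matrix products.

Several ingredients are borrowed. The coordinates in §1 are those of Pastur and Figotin [P-F], which also underlie [B1] and [H-V]. Removing oscillating terms by a corrector is a standard device in weak disorder expansions (cf. [B-K], [S-S-S]), and Lemma 2 plays the role of the martingale estimate in [H-V]. The passage from negative moments to projective contraction goes back to Le Page [L], see also [B-D]. Rush [R] relates such contraction to the Frostman exponent of the Furstenberg measure for general $SL_2(\mathbb R)$ products. Increments of the IDS are expressed through stationary masses of arcs in [D-G-K] and [H], and §4 is close in spirit to those formulas. What we add is the use of one explicit test function at two exponents. Just below $1$ it gives contraction, and at $1$ it gives a length that is almost preserved on average.

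The conjectured Lipschitz regularity of $\mathcal N$ for all small $\lambda$ is not reached here, see §5.

## §1. A one-step inequality

Write
$$E=2\cos\kappa\quad(0<\kappa<\pi),\qquad a=\frac{\lambda}{\sin\kappa}.$$
By (0.1), $\sin^2\kappa\ge\delta_0/2$ and $|\sin2\kappa|\ge\delta_0\sin\kappa$. Identify $\mathbb R^2$ with $\mathbb C$ by
$$(p,q)\longmapsto z=p-e^{-i\kappa}q,\qquad\text{so that}\qquad \operatorname{Im}(e^{i\kappa}z)=p\sin\kappa. \tag{1.1}$$
This linear map and its inverse are bounded in terms of $\delta_0$, so it changes lengths of projective arcs by a bounded factor only. From now on, norms and angles refer to $z$.

The matrix $g_n$ sends $(p,q)$ to $((E-\lambda V_n)p-q,\,p)$, and hence sends $z$ to $e^{i\kappa}z-\lambda V_np$. It is therefore a rotation followed by a small shear:
$$g_nz=S_{-aV_n}(e^{i\kappa}z),\qquad\text{where}\quad S_tz=z+t\operatorname{Im}z. \tag{1.2}$$

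For $0\le s\le1$, define
$$h_s(\theta)=-\frac{s\,\sin(2\theta+\kappa)}{4\sin\kappa}+\frac{s(s+1)\sin(4\theta+2\kappa)}{8\sin2\kappa},\qquad F_s(re^{i\theta})=r^{-2s}\big(1+a^2h_s(\theta)\big).$$
The $\pi$-periodic function $h_s$ and each of its derivatives are bounded in terms of $\delta_0$. For small $\lambda$ we thus have $a\le\frac12$ and
$$\tfrac12|z|^{-2s}\le F_s(z)\le2|z|^{-2s}. \tag{1.3}$$

**Lemma 1.** *There is a constant $C_1$ such that for $0\le s\le1$ and $z\ne0$,*
$$\Big|\,\mathbb E\,F_s(g_1z)-\Big(1-\frac{s(1-s)}4a^2\Big)F_s(z)\Big|\le C_1a^4F_s(z). \tag{1.4}$$

*Proof.* By homogeneity, take $z=e^{i\theta}$, and put $\varphi=\theta+\kappa$. We must average $F_s(S_te^{i\varphi})$ over $t=\pm a$. For $|t|\le\frac12$, the point $S_te^{i\varphi}$ stays in the annulus $\frac12\le|z|\le\frac32$, so the Taylor remainders below are uniform.

We have $|S_te^{i\varphi}|^2=1+t\sin2\varphi+t^2\sin^2\varphi$. The coefficient of $t^2$ in $|S_te^{i\varphi}|^{-2s}$ is therefore
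$$-s\sin^2\varphi+\frac{s(s+1)}2\sin^22\varphi=-\frac{s(1-s)}4+q_s(\varphi),$$
where
$$q_s(\varphi)=\frac s2\cos2\varphi-\frac{s(s+1)}4\cos4\varphi .$$
The average over $t=\pm a$ removes the odd powers of $t$. For the same reason, the part of $F_s$ containing $h_s$ has average $a^2\big(h_s(\varphi)+O(a^2)\big)$. Hence
$$\mathbb E\,F_s(g_1z)=1-\frac{s(1-s)}4a^2+a^2\big(q_s(\varphi)+h_s(\varphi)\big)+O(a^4). \tag{1.5}$$
The identity $\sin(x+y)-\sin(x-y)=2\cos x\sin y$, with $(x,y)=(2\varphi,\kappa)$ and $(4\varphi,2\kappa)$, shows that
$$q_s(\varphi)+h_s(\varphi)=h_s(\varphi-\kappa)=h_s(\theta).$$
Thus (1.5) equals $\big(1-\frac{s(1-s)}4a^2\big)\big(1+a^2h_s(\theta)\big)+O(a^4)$. In view of (1.3), this proves Lemma 1. ∎

For the rest of §§1–4, fix
$$s=1-K\lambda^2,\qquad K=16(C_1+1)/\delta_0, \tag{1.6}$$
with $\lambda$ so small that $s\ge\frac12$. Denote $M_n=g_n\cdots g_1$.

**Lemma 2.** *For $|z|=1$ and $n\ge0$,*
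$$\mathbb E\,|M_nz|^{-2s}\le4(1-a^4)^n. \tag{1.7}$$

*Proof.* Since $\lambda^2=a^2\sin^2\kappa\ge a^2\delta_0/2$, we have $\frac{s(1-s)}4a^2\ge(C_1+1)a^4$. So (1.4) gives $\mathbb E\,F_s(g_1z)\le(1-a^4)F_s(z)$ for all $z\neq0$. Iterate this using independence, and apply (1.3). ∎

## §2. Application to the length of random arcs

Let $\sigma_t(\theta)$ be the argument of $S_te^{i\theta}$, chosen continuous in $t$ with $\sigma_0(\theta)=\theta$. Differentiation gives
$$\partial_\theta\sigma_t(\theta)=|S_te^{i\theta}|^{-2},\qquad \partial_t\sigma_t(\theta)=-\sin^2\sigma_t(\theta). \tag{2.1}$$
So $\sigma_t$ is an increasing diffeomorphism of $\mathbb R$. It commutes with translation by $\pi$ and fixes $\pi\mathbb Z$ pointwise, and
$$|\sigma_t(\theta)-\theta|\le\min(|t|,\pi). \tag{2.2}$$
By (1.2), the actions of $g_n$ and $M_n$ on $P_1(\mathbb R)=\mathbb R/\pi\mathbb Z$ lift to the maps
$$f_n(\theta)=\sigma_{-aV_n}(\theta+\kappa),\qquad \tau_n=f_n\circ\cdots\circ f_1,\qquad\tau_0=\mathrm{id}.$$
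These send intervals of length at most $\pi$ to intervals of length at most $\pi$.

Since $M_n$ preserves area,
$$\sin\big(\tau_n(y)-\tau_n(x)\big)=\frac{\sin(y-x)}{|M_ne^{ix}|\,|M_ne^{iy}|}.$$
Take absolute values and raise to the power $s$. The Cauchy–Schwarz inequality and Lemma 2 give
$$\mathbb E\,\big|\sin\big(\tau_n(y)-\tau_n(x)\big)\big|^s\le4(1-a^4)^n\,|\sin(y-x)|^s. \tag{2.3}$$
This does not distinguish a short arc from one that covers almost the whole circle. The next lemma does.

**Lemma 3.** *For every interval $I\subset\mathbb R$ with $|I|\le\pi$ and every $n\ge0$,*
$$\mathbb E\,|\tau_n(I)|\le C|I|^s. \tag{2.4}$$

*Proof.* Introduce the weighted length $m(I)=\int_IF_1(e^{i\theta})\,d\theta$. By (1.3), it lies between $\frac12|I|$ and $2|I|$. Since $f_1'(\theta)=|g_1e^{i\theta}|^{-2}$ and $F_1$ is homogeneous of degree $-2$, a change of variables gives
$$\mathbb E\,m(f_1(I))-m(I)=\int_I\rho(\theta)\,d\theta,\qquad \rho(\theta)=\mathbb E\,F_1(g_1e^{i\theta})-F_1(e^{i\theta}). \tag{2.5}$$
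Lemma 1, at the exponent $1$, shows that $|\rho|\le2C_1a^4$.

The function $\rho$ is $\pi$-periodic. Its integral over a period vanishes, because $f_1$ maps a period onto a period. We may therefore estimate (2.5) either on $I$ or on its complement in a period, and obtain
$$\big|\mathbb E\,m(f_1(I))-m(I)\big|\le2C_1a^4\min(|I|,\pi-|I|)\le\pi C_1a^4\sin|I|. \tag{2.6}$$

Apply (2.6) to $f_{k+1}$ and the interval $I_k=\tau_k(I)$, which is independent of $f_{k+1}$. Using $\sin|I_k|\le(\sin|I_k|)^s$ and (2.3), we get
$$\mathbb E\,m(I_n)\le m(I)+\pi C_1a^4\sum_{k<n}\mathbb E\sin|I_k|\le2|I|+4\pi C_1|I|^s\,a^4\sum_{k\ge0}(1-a^4)^k.$$
The right side equals $2|I|+4\pi C_1|I|^s$, and $|I|\le\pi|I|^s$. This proves Lemma 3. ∎

## §3. Dimension of the Furstenberg measure

Let $\nu$ be a stationary probability measure on $P_1(\mathbb R)$, that is, $\nu=\mathbb E\,(g_1)_*\nu$. One exists by compactness. Take $\theta$ uniformly distributed on $P_1(\mathbb R)$ and $\theta'$ with law $\nu$, both independent of the potential. Then $M_n\theta'$ has law $\nu$ for every $n$. By (2.3), the distance from $M_n\theta$ to $M_n\theta'$ tends to $0$ in probability, so the law of $M_n\theta$ converges weakly to $\nu$. In particular $\nu=\nu_E$ is unique, and for an open arc $I$,
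$$\nu_E(I)\le\liminf_{n\to\infty}\mathbb P[M_n\theta\in I]=\frac1\pi\liminf_{n\to\infty}\mathbb E\,|M_n^{-1}I|. \tag{3.1}$$

To remove the inverse, let $J(p,q)=(q,p)$. Then $g_k^{-1}=Jg_kJ$, so that $M_n^{-1}=Jg_1\cdots g_nJ$ has the same law as $JM_nJ$. In the coordinate (1.1), $J$ is the reflection $z\mapsto-e^{-i\kappa}\bar z$, which preserves lengths of arcs. Hence, by Lemma 3,
$$\mathbb E\,|M_n^{-1}I|=\mathbb E\,|M_n(JI)|\le C|I|^s. \tag{3.2}$$
Combining (3.1) and (3.2), and enlarging $I$ slightly if it is not open, we arrive at

**Theorem 1.** *Let $\lambda$ be small and let $E$ satisfy (0.1). Then*
$$\nu_E(I)\le C|I|^{1-K\lambda^2}$$
*for every arc $I\subset P_1(\mathbb R)$. In particular, $\nu_E$ has dimension at least $1-K\lambda^2$, which tends to $1$ as $\lambda\to0$.*

## §4. Density of states

Let $H_n$ be the restriction of $H$ to $\{1,\dots,n\}$ with Dirichlet boundary conditions. Recall that $d\mathcal N$ is the weak limit of $\frac1n$ times the expected eigenvalue counting measure of $H_n$ (see [P-F]).

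Keep $E$ and the coordinate (1.1) fixed, and parametrize the other energies as $E+t\sin\kappa$. The computation leading to (1.2) shows that the transfer matrix at this energy is $S_tg_n$. Let $\psi$ be the solution at this energy with $\psi_0=0$, $\psi_1=1$. The vector $(\psi_{n+1},\psi_n)$ then has argument $\theta_n(t)$, where
$$\theta_0(t)=0,\qquad\theta_n(t)=\sigma_t\big(f_n(\theta_{n-1}(t))\big). \tag{4.1}$$

We first count eigenvalues by Sturm's argument. The energy $E+t\sin\kappa$ is an eigenvalue of $H_n$ exactly when $\psi_{n+1}=0$, which by (1.1) means $\theta_n(t)+\kappa\in\pi\mathbb Z$. Each eigenvalue is simple, since an eigenvector is determined by $\psi_1$. As $f_1(0)\in(0,\pi)$, it follows from (2.1) that $\theta_1(t)$ is strictly decreasing in $t$. By (2.1), (4.1) and induction, so is $\theta_n(t)$ for all $n\ge1$. Consequently, for $\eta>0$ and $t=\eta/\sin\kappa$,
$$\#\{\text{eigenvalues of }H_n\text{ in }(E-\eta,E+\eta)\}\le1+\frac{\theta_n(-t)-\theta_n(t)}\pi. \tag{4.2}$$

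Next, we change the energy one site at a time. For any real $t$, set
$$T_k=f_n\circ\cdots\circ f_{k+1}\quad(T_n=\mathrm{id}),\qquad x_k=f_k(\theta_{k-1}(t)).$$
Then $T_k(\sigma_t(x_k))=T_k(\theta_k(t))$ and $T_k(x_k)=T_{k-1}(\theta_{k-1}(t))$, while $T_0(0)=\theta_n(0)$. Therefore
$$\theta_n(t)-\theta_n(0)=\sum_{k=1}^n\big[T_k(\sigma_t(x_k))-T_k(x_k)\big]. \tag{4.3}$$
By (2.2), the interval between $x_k$ and $\sigma_t(x_k)$ has length at most $\min(|t|,\pi)$. It depends only on $V_1,\dots,V_k$, whereas $T_k$ is independent of these variables and has the law of $\tau_{n-k}$. So Lemma 3 applies to each term of (4.3), and
$$\mathbb E\,|\theta_n(t)-\theta_n(0)|\le Cn|t|^s. \tag{4.4}$$

Take expectations in (4.2), use (4.4) for $t$ and $-t$, divide by $n$ and let $n\to\infty$. This gives
$$d\mathcal N\big((E-\eta,E+\eta)\big)\le C\eta^s\qquad\text{for all }\eta>0.$$
The choice $\eta=2|E'-E|$ yields

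**Theorem 2.** *Let $\lambda$ be small and let $E$ satisfy (0.1). Then for every real $E'$,*
$$|\mathcal N(E')-\mathcal N(E)|\le C|E'-E|^{1-K\lambda^2}.$$
*In particular, on the set (0.1) the IDS is Hölder continuous with an exponent tending to $1$ as $\lambda\to0$.*

## §5. Further comments

The Bernoulli distribution entered only through the Taylor expansion (1.5). Suppose instead that the $V_n$ are i.i.d. with mean $0$, variance $1$ and $|V_n|\le b$, and allow all constants to depend on $b$. If the third moment vanishes, then (1.5) and both theorems hold as stated. Otherwise the error in (1.5) is $O(a^3)$. One then takes $s=1-K\lambda$ in (1.6), with $K$ large, and replaces $a^4$ by $a^3$ in §§1–2. No change is needed in §§3–4, and (0.2) follows with exponent $1-K\lambda$. This recovers the order of the exponent in [H-V], with a constant independent of $\lambda$, and gives the same bound for $\nu_E$.

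As in [B1] and [H-V], the energies $0$ and $\pm2$ are excluded. In our argument they are exactly the points where a denominator in $h_s$ vanishes.

Since $C$ in (0.2) does not depend on $\lambda$, both $\nu_E$ and $\mathcal N$ satisfy a Lipschitz bound, with constant $Ce^K$, at all scales between $e^{-1/\lambda^2}$ and $1$. The method does not give such a bound at all scales, because the gain $\frac14s(1-s)a^2$ in Lemma 1 disappears at $s=1$. For a class of small algebraic $\lambda$, smoothness of the density of states was proved in [B2] by means of group expansion.
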